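\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newproof{proof}{Proof}

\newcommand{\DF}{\,\stackrel{\sf def}{=}\,}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Functional CLT\\ for Semiflexible Polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hryniv and Velenik on the Gaussian scaling limit of a semiflexible polymer clamped at both ends. A single two-dimensional Fourier integral yields both the finite-dimensional distributions and tightness.

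We also state the uniformity assumptions on the step distribution on which the theorem depends, and show that it is false without them.
\end{abstract}

\end{frontmatter}

\section{Introduction and results}

The aim of this note is to simplify the proof of the main result of Hryniv and Velenik \cite[Thm~2.1]{HV}. That result is a functional central limit theorem for an integrated random walk whose final height and final slope are both prescribed. Our proof has three steps.
1)~The triangle inequality bounds a product of characteristic functions on the whole domain of Fourier inversion.
2)~Dominated convergence then gives a conditional CLT for the sum of the steps weighted by an \emph{arbitrary} continuous function.
3)~Piecewise linear weights give the finite-dimensional distributions, and an independent Brownian path, used as the weight, gives tightness.

The only limit theorems we quote are those of L\'evy and Prokhorov. We do not use a previously established local limit theorem, Donsker's theorem, or any estimate of conditional moments.

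One point about the statement needs care. The step distribution may depend on the length $N$, and the only condition on this dependence displayed in \cite[Thm~2.1]{HV} is $N\sigma_N^2\to\infty$, where $\sigma_N^2$ is the variance of a step. Under this condition alone the conclusion is false, as we show in the appendix. The proof in \cite{HV} also uses, uniformly in $N$, a Taylor expansion and an aperiodicity bound for the characteristic function of one step. We list these two properties as hypotheses and compare them with \cite{HV} in Remark~\ref{rem:hyp}. They hold automatically for every centred lattice law of finite positive variance, rescaled by an arbitrary $N$-dependent factor.

\subsection{The model}

A polymer is a sequence of integer heights $\varphi_0=0,\varphi_1=\xi,\varphi_2,\dots,\varphi_{N+1}$, drawn with probability proportional to
\begin{equation}\label{eq:model}
\exp\Bigl\{-\eps\sum_{j=1}^N\Phi\bigl(\eps^{-1}\Delta\varphi_j\bigr)\Bigr\}\,,\qquad
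\Delta\varphi_j\DF\varphi_{j+1}-2\varphi_j+\varphi_{j-1}\,.
\end{equation}
Here $\Phi$ is the bending potential, and $N\eps$ tends to the macroscopic length. We call the polymer \emph{clamped} when it is conditioned on the values of $\varphi_N$ and $\varphi_{N+1}$.

We know of two earlier routes to the scaling limit of the clamped lattice polymer. The one in \cite{HV} follows Dobrushin and Hryniv \cite{DH}. It uses a local limit theorem in dimension $k+2$ for every $k$, with the main estimate taken from \cite{DH}. Tightness is derived there from conditional second moments, which are bounded by different arguments in two time regimes.

The second route, the simpler of the two, is that of Aurzada, Dereich and Lifshits \cite{ADL}, who treat steps $\pm1$ and also obtain convergence of the gradient. They prove a two-dimensional local limit theorem by splitting the Fourier integral into three domains. Then, much as for ordinary bridges \cite{Li}, they combine it with Donsker's theorem, the Markov property and a time-reversed process. For continuous heights and $\eps=1$, see Caravenna and Deuschel \cite{CD1,CD2}. In our proof a few lines replace the Fourier estimates of \cite{ADL}, and no path decomposition is needed afterwards.

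The tools we combine are classical. Writing a conditional characteristic function as a ratio of Fourier integrals is due to Bartlett \cite{Ba}, and this formula underlies the conditional limit theorems of \cite{St,Ho,Ja}. The closest relative of our second step is the weighted CLT of Gamboa and Venker \cite{GV} for uniform points in polytopes, where the variance is also given by an orthogonal projection. The triangle inequality for the distance to a lattice is a standard device in anticoncentration \cite{Ha}. Averaging a characteristic functional over a Gaussian argument to obtain tightness is the idea behind the theorems of Sazonov and Minlos \cite{Sa,Mi}.

\section{Scaling limit of the clamped polymer}

\subsection{Random walk representation}

Under \eqref{eq:model} the variables $\eta_j\DF\eps^{-1}\Delta\varphi_j$ are i.i.d.\ with values in $\eps^{-1}\Z$. For $0\le k\le N$ put
\[
X_k\DF\sum_{j=1}^k\eta_j\,,\qquad
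Y_k\DF\frac1{N+1}\sum_{j=1}^kX_j=\sum_{j=1}^k\frac{k+1-j}{N+1}\,\eta_j\,.
\]
Then $\varphi_{k+1}-\varphi_k=\xi+\eps X_k$ and $\varphi_{k+1}=(k+1)\xi+(N+1)\eps Y_k$. Clamping therefore means conditioning on an event
\[
\calC_N\DF\{X_N=a_N,\ Y_N=b_N\}\,.
\]
We assume that $\Prob(\calC_N)>0$, and write $\Prob_N^*$ and $\E_N^*$ for probability and expectation given $\calC_N$.

From now on the form \eqref{eq:model} plays no role. The $\eta_j$ are independent copies of any variable $\eta$, with law depending on $N$, that takes its values in a translate of $d_N\Z$ for some $d_N>0$ and satisfies
\[
\E\eta=0\,,\qquad\E\eta^2=\sigma_N^2\in(0,\infty)\,.
\]
Set $B_N\DF\sigma_N\sqrt N$. Let $\theta_N\in\bfC[0,1]$ be the linear interpolation of the values $\theta_N(k/N)=Y_k/B_N$, $0\le k\le N$.

\subsection{Functional CLT}

Denote
\[
\chi(t)\DF\E e^{it\eta}\,,\qquad\psi(u)\DF\chi(u/B_N)\,,\qquad L\DF\pi B_N/d_N\,.
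\]
All three depend on $N$, and $|\psi|$ is $2L$-periodic. Our hypotheses concern the law of a single step.
\begin{itemize}
\item[(A1)] $N\bigl(1-\psi(u)\bigr)\to u^2/2$ as $N\to\infty$, uniformly on bounded sets.
\item[(A2)] There are $\kappa>0$ and $R=R_N$ with $R^2/\log(NL)\to\infty$ such that, for all large $N$, we have $1\le R\le L$ and
\[
|\psi(u)|^N\le\exp\bigl\{-\kappa\min(|u|,R)^2\bigr\}\qquad\text{for }|u|\le L\,.
\]
\end{itemize}

\begin{theorem}\label{thm:main}\sl
Assume {\rm(A1)} and {\rm(A2)}, and let $a_N/B_N\to a$, $b_N/B_N\to b$. Then the law of $\theta_N$ under $\Prob_N^*$ converges weakly in $\bfC[0,1]$ to the law of the Gaussian process $\theta$ with
\begin{equation}\label{eq:moments}
\begin{gathered}
\E\theta(t)=t^2(t-1)a+t^2(3-2t)b\,,\\
\Cov\bigl(\theta(s),\theta(t)\bigr)=\frac{s^2(1-t)^2}6\bigl(2t(1-s)+t-s\bigr)
\end{gathered}
\end{equation}
for $0\le s\le t\le1$. If $a=b=0$, then $\theta(t)$ has law $\calN\bigl(0,\frac13t^3(1-t)^3\bigr)$.
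\end{theorem}

\begin{remark}\label{rem:hyp}\rm
\begin{enumerate}
\item The proof in \cite{HV} rests on a Taylor expansion of $\chi$ and on an ``off-line'' bound. In scale-invariant form they read, uniformly in $N$,
\begin{equation}\label{eq:HV}
\begin{gathered}
\chi(u/\sigma_N)=1-u^2/2+o(u^2)\quad\text{as }u\to0\,,\\
|\chi(t)|\le r_\zeta<1\quad\text{for }\zeta/\sigma_N\le|t|\le\pi/d_N\text{ and each small }\zeta>0\,.
\end{gathered}
\end{equation}
These imply (A1) and (A2) whenever $\log(\sigma_N/d_N)=o(N)$.

Indeed, the first line gives (A1), and also a small $\zeta>0$ such that $|\chi(u/\sigma_N)|\le e^{-u^2/4}$ for $|u|\le2\zeta$. Since $|\chi(2\pi/d_N)|=1$, this forces $\zeta\sqrt N\le L$. Thus (A2) holds with $R=\zeta\sqrt N$ and $\kappa=\min\bigl(\frac14,\zeta^{-2}\log(1/r_\zeta)\bigr)$.

In \cite{HV} the off-line bound is written for $|t|\ge\zeta$, and the growth of $\sigma_N/d_N$ is not discussed. For a fixed lattice and bounded $\sigma_N$ neither difference matters. In general, the appendix shows that neither the scale $\zeta/\sigma_N$ nor the growth restriction can be dropped.

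\item Let $\eta=\sigma_N\eta^0$, where $\eta^0$ is a fixed centred lattice variable of variance one, and let $d_N$ be the maximal span of $\eta$. Then \eqref{eq:HV} holds and $\sigma_N/d_N$ is constant. The theorem thus applies for every sequence $\sigma_N$, with no moment assumption beyond the second.

\item The theorem also covers laws for which \eqref{eq:HV} fails. Let $\eta\in\{0,\pm1\}$ with $\sigma_N^2\le1/2$. Then $\psi\ge0$ and
\[
N\bigl(1-\psi(u)\bigr)=B_N^2\bigl(1-\cos(u/B_N)\bigr)\ge2u^2/\pi^2\qquad\text{for }|u|\le L=\pi B_N\,.
\]
So (A1) and (A2) hold, with $R=L$, as soon as $N\sigma_N^2/\log N\to\infty$. For $N\sigma_N^2=\frac12\log N$ the conclusion of the theorem is false; see the appendix.
\end{enumerate}
\end{remark}

We now prove Theorem~\ref{thm:main}. Put
\[
x_j\DF\frac j{N+1}\,,\qquad \ell_{u,v}(x)\DF u+v(1-x)\,,\qquad|(u,v)|\DF\max(|u|,|v|)\,,
\]
and let $D$ be the rectangle $\{|u|\le L,\ |v|\le(N+1)L\}$. The following lemma is the only Fourier estimate we need.

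\begin{lemma}\label{lem:bound}\sl
Let $\gamma=\kappa/1152$. For all large $N$, all $(u,v)\in D$ and every real function $h$ with $|h|\le M$,
\[
\prod_{j=1}^N\bigl|\psi\bigl(h(x_j)+\ell_{u,v}(x_j)\bigr)\bigr|
\le\exp\bigl\{\kappa M^2-\gamma\min\bigl(|(u,v)|,R\bigr)^2\bigr\}\,.
\]
\end{lemma}

\begin{proof}
The function $\rho(y)\DF\min\bigl(\operatorname{dist}(y,2L\Z),R\bigr)$ is even, subadditive and at most $|y|$. Hence $\rho(y+z)^2\ge\frac12\rho(z)^2-y^2$. By (A2) and periodicity, $|\psi(y)|\le e^{-\kappa\rho(y)^2/N}$ for all real $y$. The numbers $\ell_{u,v}(x_j)$ are the numbers $z_j\DF u+vx_j$ in reverse order. By the Cauchy--Schwarz inequality, the product is therefore at most
\[
\exp\bigl\{\kappa M^2-\kappa T^2/2\bigr\}\,,\qquad\text{where }T\DF\frac1N\sum_{j=1}^N\rho(z_j)\,.
\]
It remains to show that $24T\ge\min\bigl(|(u,v)|,R\bigr)$.

Let $m=\lfloor N/2\rfloor$, so that $m\ge N/3$ and $x_m\ge1/4$. For $1\le j,k\le m$,
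\[
u=2z_j-z_{2j}\,,\qquad vx_k=z_{j+k}-z_j\,.
\]
Applying $\rho$ and averaging over $j\le m$ gives
\[
\min(|u|,R)=\rho(u)\le9T\,,\qquad\rho(vx_k)\le6T\,.
\]
Take the largest $k\le m$ with $|v|x_k\le L$; note that $k=1$ qualifies. If $k=m$, then $|v|x_k\ge|v|/4$. Otherwise $2|v|x_k\ge|v|x_{k+1}>L\ge R$. In both cases $\rho(vx_k)=\min(|v|x_k,R)\ge\frac14\min(|v|,R)$.\qed
\end{proof}

For $f\in\bfC[0,1]$ consider the weighted sum
\[
S_N(f)\DF\frac1{B_N}\sum_{j=1}^Nf(x_j)\,\eta_j\,,\qquad\text{so that}\quad S_N(\ell_{u,v})=\frac{uX_N+vY_N}{B_N}\,.
\]
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and the norm of $L^2[0,1]$. Decompose $f=f^\perp+\ell_{\alpha,\beta}$ with $f^\perp$ orthogonal to all affine functions, and set $\mu(f)\DF\alpha a+\beta b$. Both $f^\perp$ and $\mu(f)$ are linear in $f$.

\begin{proposition}\label{prop:clt}\sl
If $f_N\to f$ in $\bfC[0,1]$, then
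\[
\E_N^*\,e^{iS_N(f_N)}\to\exp\bigl\{i\mu(f)-\tfrac12\|f^\perp\|^2\bigr\}\,.
\]
\end{proposition}

\begin{proof}
On $\calC_N$ the variable $S_N(\ell_{\alpha,\beta})$ is a constant that tends to $\mu(f)$. Subtracting $\ell_{\alpha,\beta}$ from $f_N$ and from $f$, we may thus assume that $f=f^\perp$.

Since $\Prob(\calC_N)>0$, both $X_N-a_N$ and $(N+1)(Y_N-b_N)$ take their values in $d_N\Z$. Consequently,
\[
\mathbf 1_{\calC_N}=\frac1{|D|}\iint_D\exp\Bigl\{i\,\frac{u(X_N-a_N)+v(Y_N-b_N)}{B_N}\Bigr\}\,du\,dv\,,
\]
where $|D|=4(N+1)L^2$. Multiplying by $e^{iS_N(f_N)}$ and using independence, we obtain Bartlett's formula
\begin{equation}\label{eq:Bartlett}
\begin{gathered}
\E_N^*\,e^{iS_N(f_N)}=I_N(f_N)/I_N(0)\,,\\
I_N(h)\DF\iint_De^{-i(ua_N+vb_N)/B_N}\prod_{j=1}^N\psi\bigl(h(x_j)+\ell_{u,v}(x_j)\bigr)\,du\,dv\,.
\end{gathered}
\end{equation}

Take $h=f_N$ and $M=\sup_{N,x}|f_N(x)|$. By Lemma~\ref{lem:bound}, the part of $D$ outside the square $[-R,R]^2$ contributes at most $|D|\,e^{\kappa M^2-\gamma R^2}$, which tends to zero by (A2). Inside the square, the integrand is dominated by the fixed integrable function $e^{\kappa M^2-\gamma|(u,v)|^2}$. For fixed $(u,v)$, (A1) shows that the product equals
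\[
\exp\Bigl\{-\frac1{2N}\sum_{j=1}^N\bigl(f_N(x_j)+\ell_{u,v}(x_j)\bigr)^2+o(1)\Bigr\}\,,
\]
and this tends to $\exp\{-\frac12\|f+\ell_{u,v}\|^2\}$. By orthogonality, $\|f+\ell_{u,v}\|^2=\|f\|^2+u^2+uv+v^2/3$. As $R\to\infty$, dominated convergence gives
\[
I_N(f_N)\to e^{-\|f\|^2/2}\,I\,,\qquad I\DF\iint_{\R^2}e^{-i(ua+vb)-(u^2+uv+v^2/3)/2}\,du\,dv\,.
\]
In particular, $I_N(0)\to I$. Finally $I>0$, because $I/(2\pi)^2$ is the value at $(a,b)$ of a non-degenerate Gaussian density.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
We apply Proposition~\ref{prop:clt} twice.

\medskip\noindent\emph{Finite-dimensional distributions.}
Let $g_t(x)\DF(t-x)^+$. Then
\[
\theta_N(t)=S_N\bigl(g_{(Nt+1)/(N+1)}\bigr)\,,
\]
since the two sides agree at the points $k/N$ and are affine in between. The weight on the right tends to $g_t$ uniformly. Apply the proposition to linear combinations of such weights. By L\'evy's continuity theorem, the finite-dimensional distributions of $\theta_N$ converge to Gaussian ones, with means $\mu(g_t)$ and covariances $\langle g_s^\perp,g_t^\perp\rangle=\langle g_s,g_t^\perp\rangle$.

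The coefficients $\alpha,\beta$ of $g_t$ solve
\[
\alpha+\frac\beta2=\langle g_t,1\rangle=\frac{t^2}2\,,\qquad
\frac\alpha2+\frac\beta3=\langle g_t,1-x\rangle=\frac{t^2}2-\frac{t^3}6\,.
\]
So $\alpha=t^2(t-1)$ and $\beta=t^2(3-2t)$, and $g_t^\perp(x)=(1-t)^2\bigl(t-(1+2t)x\bigr)$ for $x\le t$. For $s\le t$ it follows that
\[
\langle g_s,g_t^\perp\rangle=(1-t)^2\Bigl(\frac{ts^2}2-\frac{(1+2t)s^3}6\Bigr)\,.
\]
These are the mean and the covariance in \eqref{eq:moments}.

\medskip\noindent\emph{Tightness.}
On the $k$-th interval of the grid, $\theta_N$ has slope $\frac N{N+1}X_k/B_N$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Holder}
|\theta_N(t)-\theta_N(s)|\le V_N|t-s|^{1/2}\,,\qquad V_N\DF\Bigl(\frac1{(N+1)B_N^2}\sum_{k=1}^NX_k^2\Bigr)^{1/2}\,.
\end{equation}
Let $w$ be a standard Brownian motion independent of the steps, with expectation $\E_w$, and put $F(x)\DF w(1)-w(x)$. Summation by parts gives
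\[
S_N(F)=\frac1{B_N}\sum_{k=1}^NX_k\bigl(w(x_{k+1})-w(x_k)\bigr)\,.
\]
Given the steps, this is a centred Gaussian variable of variance $V_N^2$. Given $w$, it is a weighted sum to which the proposition applies. By Fubini's theorem and bounded convergence, for every $\lambda>0$,
\begin{align*}
\E_N^*\,e^{-\lambda^2V_N^2/2}&=\E_w\E_N^*\,e^{iS_N(\lambda F)}\\
&\to H(\lambda)\DF\E_w\exp\bigl\{i\lambda\mu(F)-\tfrac12\lambda^2\|F^\perp\|^2\bigr\}\,.
\end{align*}
Markov's inequality for $1-e^{-\lambda^2V_N^2/2}$ then yields
\[
\limsup_{N\to\infty}\Prob_N^*\bigl(V_N>1/\lambda\bigr)\le\frac{1-H(\lambda)}{1-e^{-1/2}}\,.
\]
By bounded convergence again, $H(\lambda)\to1$ as $\lambda\to0$. So the variables $V_N$ are tight. Since $\theta_N(0)=0$, the bound \eqref{eq:Holder} and the Arzel\`a--Ascoli theorem show that the laws of $\theta_N$ are tight in $\bfC[0,1]$. Prokhorov's theorem completes the proof.\qed
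\end{proof}

\begin{remark}\rm
The proof extends to the continuous height models mentioned in \cite{HV}. Suppose that $\eta/B_N$ has a continuous density bounded by some $K_N\ge1$. Assume (A1), and assume (A2) with $L=\infty$ and with the growth condition $R^2/\log(NK_N)\to\infty$. The Gaussian potential is covered by $K_N=R=\sqrt N$.

Lemma~\ref{lem:bound} then holds on $D=\R^2$: take $\rho(y)=\min(|y|,R)$ and $k=m$. Call the product in the lemma $\Pi$. Keep only its first eight factors and group them into four consecutive pairs. H\"older's inequality, a linear change of variables in each pair and Plancherel's identity give
\[
\iint_{\R^2}\Pi^{1/2}\,du\,dv\le(N+1)\Bigl(\int_\R|\psi|^2\Bigr)^2\le(N+1)(2\pi K_N)^2\,.
\]
Thus $\Pi$ is integrable. Bounding the other factor $\Pi^{1/2}$ by the lemma, we see that the integral of $\Pi$ outside $[-R,R]^2$ tends to zero.

The complex measure $\E\bigl(e^{iS_N(h)};(X_N,Y_N)\in\cdot\,\bigr)$ has a continuous density, as one sees by solving for $\eta_1,\eta_2$ given the other steps. With conditioning defined through these densities, \eqref{eq:Bartlett} is the Fourier inversion formula. The rest of the proof is unchanged.
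\end{remark}

\appendix
\section{Why assumptions on the steps are needed}

The examples below are not used in the proof. In each of them the steps are centred lattice variables, $N\sigma_N^2\to\infty$ and $a=b=0$, yet $\theta_N$ does not converge to $\theta$. We call a configuration \emph{flat} if all its steps vanish.

\medskip\noindent\emph{A counterexample within the model.}
In \eqref{eq:model} take $\eps=1/N$ and $\Phi(x)=2|x|\log(1+|x|)$, and let $a_N=b_N=0$. The value $\Delta\varphi_j=k$ has weight $(1+N|k|)^{-2|k|}$. Hence $\Prob(\eta\ne0)\sim2N^{-2}$ and $\sigma_N^2\to2$. The flat configuration belongs to $\calC_N$ and has probability tending to one, so $\Prob_N^*(\theta_N\equiv0)\to1$.

\medskip\noindent\emph{The logarithm in {\rm(A2)}.}
Let $\eta=0$ with probability $1-p$, and let $\eta$ be uniform on $\{\pm1,\dots,\pm n\}$ otherwise. Take $a_N=b_N=0$. In a non-flat configuration of $\calC_N$, replace the last non-zero step by zero. This map is injective, because the constraints $\sum\eta_j=\sum j\eta_j=0$ determine the value and the position of the erased step. It multiplies probabilities by $2n(1-p)/p$. Therefore
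\[
\Prob(\calC_N,\text{ not flat})\le\frac p{2n(1-p)}\,,\qquad\text{while}\quad\Prob(\text{flat})=(1-p)^N\,.
\]
It follows that $\Prob_N^*(\theta_N\equiv0)\to1$ in both of the following cases.
\begin{itemize}
\item $n=1$ and $p=(\log N)/(2N)$. Here $N\sigma_N^2=\frac12\log N$, and (A1) holds.
\item $n=3^N$ and $p=1/2$. Here both lines of \eqref{eq:HV} hold uniformly in $N$. The first holds because $\eta/\sigma_N$ is uniformly bounded. The second holds because $\chi(u/n)\to\frac12(1+u^{-1}\sin u)$ locally uniformly and $|\chi(u/n)|\le\frac12(1+\pi/|u|)$ for $0<|u|\le\pi n$.
\end{itemize}

\medskip\noindent\emph{The scale of the off-line bound.}
Let $\eta$ be uniform on $\{0,\pm1,\pm N^2\}$, with $N\ge3$. The first line of \eqref{eq:HV} holds uniformly, since $\eta/\sigma_N$ is uniformly bounded. Moreover, $|\chi(t)|\le\frac15\bigl(2+|1+2\cos t|\bigr)$ stays away from $1$ on $\zeta\le|t|\le\pi$, uniformly in $N$. Take $a_N=N$ and $b_N=N/2$. The condition $X_N=N$ forces every step to equal $1$, so $\theta_N$ is deterministic under $\Prob_N^*$.

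\end{document}
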